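\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\di}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\widetilde{\mathcal F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{The global turnpike property and the selection of stable states in $N$-player potential games with quadratic Hamiltonian}
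\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider discounted $N$-player stochastic differential games on the torus, with quadratic Hamiltonian and a smooth potential coupling. No monotonicity, smallness or uniqueness is assumed. We prove that every closed-loop Nash equilibrium has a global turnpike property: in a time interval of length $L$, the empirical measure spends an expected time $O(1+L/N)$ away from the stationary equilibria of the Mean Field Game. We then prove a selection principle, which is false for the limit game. Outside an expected time $O(\sqrt N+L/\sqrt N)$, the population is close to those stationary equilibria that satisfy the second-order condition of Cirant and De Bernardi, in its non-strict form. As an application, the $N$-player Kuramoto game is incoherent below the mean field threshold and synchronizes above it, from every initial configuration.
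\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the long time behavior of Nash equilibria in games with a large but finite number $N$ of players. Player $i$ steers a state on the torus $\T^n=(\R/2\pi\mathbb Z)^n$,
\begin{equation}\label{dyn}
\di X^i_t=\alpha^i_t\,\di t+\sqrt2\,\di W^i_t,\qquad X^i_0=x_0^i,
\end{equation}
observes the whole vector $X=(X^1,\dots,X^N)$, and minimizes
\begin{equation}\label{cost}
J^i=\E\Big[\int_0^Te^{-\delta t}\Big(\frac12|\alpha^i_t|^2+f^i(X_t)\Big)\di t+e^{-\delta T}g^i(X)\Big].
\end{equation}
The discount $\delta>0$ is arbitrary, and $T\in(0,\infty]$, with no terminal cost if $T=\infty$. The running cost $f^i(X_t)$ is, up to $O(1/N)$, of the form $f(X^i_t,\mu_t)$, where
\[
\mu_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}
\]
is the empirical measure. Letting formally $N\to\infty$ leads to the Mean Field Game (MFG) system of Lasry and Lions \cite{LL},
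\begin{equation}\label{mfg}
-\partial_tu-\Delta u+\tfrac12|Du|^2+\delta u=f(x,m),\qquad \partial_tm-\Delta m-\dv(mDu)=0,
\end{equation}
whose stationary version is
\begin{equation}\label{stat}
-\Delta\bar u+\tfrac12|D\bar u|^2+\delta\bar u=f(x,\bar m),\qquad \Delta\bar m+\dv(\bar mD\bar u)=0,\qquad\int_{\T^n}\bar m=1.
\end{equation}
We ask the following. \emph{If \eqref{stat} has several solutions, does the population still spend most of its time near them, whatever the initial state and the equilibrium being played? If so, which of them are observed?}

\medskip

For monotone or mildly non-monotone couplings, \eqref{stat} has a single solution, and it attracts all solutions of \eqref{mfg} \cite{CLLP,CP19,CP21}. This is the \emph{turnpike property}. Without monotonicity one can find oscillations and heteroclinic connections \cite{C19,CC21}; see also \cite{CM}. Cirant and De Bernardi \cite{CDB} introduced a second-order condition (S) on a stationary state. For small discount and data close to that state, they constructed a solution of \eqref{mfg} with an exponential turnpike; see \cite{GKM} for two populations. They left open the global behavior when several stationary states coexist. For potential couplings and $T=\infty$, H\"ofer \cite{Hof} then found a Lyapunov functional for \eqref{mfg}, and proved that the limit points of any solution are stationary. No statement on all solutions of \eqref{mfg} can distinguish between stationary states, since each of them is a solution.

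Much less is known for the game with $N$ players, and results on \eqref{mfg} do not transfer to it. The convergence theory of \cite{CDLL} needs a classical solution of the master equation, which may not exist without monotonicity. In general one only knows that, on a fixed horizon, closed-loop equilibria accumulate on \emph{weak} MFG equilibria \cite{Lac}. These can be random, and need not solve \eqref{mfg}. Long time estimates that are uniform in $N$ have been obtained under monotonicity assumptions \cite{CZ,Red}. Selection of MFG equilibria by the finite game is known in special models \cite{CDFP,DFT,NST,CD}, and, on a fixed horizon, for open-loop equilibria of submodular potential games \cite{DJS}. To our knowledge, neither a turnpike theorem nor a selection theorem was available for closed-loop equilibria of general potential games.

\medskip

We now fix the setting. Let $\cP$ be the set of probability measures on $\T^n$, and $\|\cdot\|_k$ the norm of $H^k(\T^n)$. Fix an integer $s>n/2+2$ and write $\|\cdot\|=\|\cdot\|_{-s}$. This norm metrizes the weak topology of $\cP$, and $\dist$ refers to it. Our standing assumptions are the following.
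\begin{itemize}
\item[(H1)] The coupling $f:\T^n\times\cP\to\R$ has flat derivatives $f_m(x,m,y)$ and $f_{mm}(x,m,y,z)$. The functions $f,f_m,f_{mm}$ are smooth in the space variables, and they and all their space derivatives are jointly continuous. There is $F:\cP\to\R$ such that
\[
F(m')-F(m)=\int_0^1\big\langle f(\cdot,m+\tau(m'-m)),m'-m\big\rangle\,\di\tau .
\]
\item[(H2)] The costs $f^i,g^i$ are measurable, $|f^i(x)-f(x^i,\frac1N\sum_j\delta_{x^j})|\le C_0/N$ and $|g^i|\le C_0$.
\end{itemize}
Examples of (H1) are $f=V+\vartheta*m$ with $V,\vartheta$ smooth and $\vartheta$ even, and $f=\vartheta*h(\cdot,\vartheta*m)$ with $h$ smooth. Assumption (H2) allows player $i$ to be left out of the empirical measure. The terminal costs may depend on the whole path and need not be symmetric.

A \emph{strategy} is a bounded, progressively measurable function of the path of $X$. Given $N$ strategies, \eqref{dyn} has a solution which is unique in law. The strategies form a \emph{closed-loop Nash equilibrium} if no player can lower \eqref{cost} by changing strategy alone. This includes the Markov equilibria given by classical solutions of the Nash system (see \cite{BF} for its solvability), as well as equilibria that depend on the history of play.

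For $m\in\cP$, let $U[m]$ be the unique solution of $-\Delta U+\frac12|DU|^2+\delta U=f(\cdot,m)$, and set
\[
G[m]=\frac{e^{-U[m]}}{\int_{\T^n}e^{-U[m]}},\qquad \cE=\{m\in\cP:\ m=G[m]\}.
\]
The compact set $\cE$ consists of the densities $\bar m$ solving \eqref{stat}. For a smooth positive probability density $m$, and $\psi\in H^1$ with $\int m\psi=0$, define
\[
Q_m(\psi)=\int_{\T^n} m\big(|D\psi|^2+\delta\psi^2\big)\di x+\iint f_m(x,m,y)\,(m\psi)(x)\,(m\psi)(y)\,\di x\,\di y .
\]
We consider two conditions on $\bar m\in\cE$.
\begin{itemize}
\item[(S)] There is $\eta>0$ such that $Q_{\bar m}(\psi)\ge\eta\int\bar m|D\psi|^2$ for all such $\psi$.
\item[(S$_0$)] $Q_{\bar m}(\psi)\ge0$ for all such $\psi$.
\end{itemize}
Condition (S) is the assumption of \cite{CDB}, written for a nonlocal coupling on the torus. We denote by $\cE_+$ the set of $\bar m\in\cE$ satisfying (S$_0$). We call $\bar m$ \emph{nondegenerate} if the bilinear form associated with $Q_{\bar m}$ has trivial kernel.

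\medskip

In all statements, (H1) and (H2) hold, and $\mu_t$ is the empirical measure of an arbitrary closed-loop Nash equilibrium. Constants depend only on $n,s,\delta,f,C_0$, and on $\eps$ or $\bar m$ when these appear. They do not depend on $N$, $T$, the initial positions, the equilibrium, or the bound on its strategies. The first result is the global turnpike property.

\begin{thm}\label{thm1}
For every bounded interval $I\subset[0,T]$,
\[
\E\int_I\|\mu_t-G[\mu_t]\|^2\,\di t\le C\Big(1+\frac{|I|}N\Big).
\]
In particular, for every $\eps>0$,
\[
\int_I\Pb\big(\dist(\mu_t,\cE)\ge\eps\big)\,\di t\le C_\eps\Big(1+\frac{|I|}N\Big).
\]
\end{thm}

The second result is the main one. It shows that unstable stationary states are not part of the turnpike.

\begin{thm}\label{thm2}
For every $\eps>0$ and every bounded interval $I\subset[0,T]$,
\begin{equation}\label{sel}
\int_I\Pb\big(\dist(\mu_t,\cE_+)\ge\eps\big)\,\di t\le C_\eps\Big(\sqrt N+\frac{|I|}{\sqrt N}\Big).
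\end{equation}
If every stationary equilibrium is nondegenerate, then $\cE_+$ is the finite set of those satisfying {\rm(S)}, and
\begin{equation}\label{selrate}
\E\int_I\dist(\mu_t,\cE_+)\,\di t\le C\Big(\sqrt N+\frac{|I|}{\sqrt N}\Big).
\end{equation}
\end{thm}

Thus the fraction of time spent away from $\cE_+$ vanishes as $N\to\infty$ with $|I|/\sqrt N\to\infty$. This holds even if the population starts at an unstable state. Estimate \eqref{sel} requires nothing on the structure of $\cE$, which may contain continua and degenerate points. For $|I|\ge N$, \eqref{selrate} gives an average distance $O(N^{-1/2})$, which is optimal.

The third result gives estimates at each time. A \emph{ground state} is a minimizer, among smooth positive probability densities, of
\[
\F(m)=F(m)+\int_{\T^n}\Big(\frac{|Dm|^2}{2m}+\delta\,m\log m\Big)\di x .
\]

\begin{thm}\label{thm3}
Let $\bar m\in\cE$ satisfy {\rm(S)}. There are $C,\omega>0$ such that the following holds for all finite $t\in[0,T]$.
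\begin{itemize}
\item[(i)] If $\bar m$ is a ground state, then
$\displaystyle\ \E\|\mu_t-\bar m\|^2\le C\Big(\|\mu_0-\bar m\|^2+e^{-\omega(T-t)}+\frac{1+t}N\Big)$.
\item[(ii)] If $\cE=\{\bar m\}$, then
$\displaystyle\ \E\|\mu_t-\bar m\|^2\le C\Big(e^{-\omega t}+e^{-\omega(T-t)}+\frac1N\Big)$.
\end{itemize}
\end{thm}

So every equilibrium leaves the unstable states within a time of order $\sqrt N$, while a nondegenerate ground state retains every equilibrium that starts near it for times $o(N)$.

Finally, consider the Kuramoto game of Carmona, Cormier and Soner \cite{CCS}, in which $n=1$ and $f(x,m)=\kappa\int(1-\cos(x-y))\,m(\di y)$ with $\kappa>0$. Let $\kappa_c=2(1+\delta)$, and let $r^N_t=|\frac1N\sum_je^{\mathrm iX^j_t}|$ be the order parameter.

\begin{cor}\label{kur}
If $\kappa<\kappa_c$, then $\E (r^N_t)^2\le C(e^{-\omega t}+e^{-\omega(T-t)}+1/N)$. If $\kappa>\kappa_c$, and $r_\kappa>0$ is the order parameter of the synchronized solutions of \eqref{stat}, then
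\[
\frac1{|I|}\int_I\Pb\big(|r^N_t-r_\kappa|\ge\eps\big)\,\di t\le C_\eps\Big(\frac{\sqrt N}{|I|}+\frac1{\sqrt N}\Big).
\]
\end{cor}

The remainder of the introduction explains the method, and collects what we need on (S). Theorem \ref{thm1} is proved in Section \ref{sec2}, Theorem \ref{thm2} in Section \ref{sec3}, and Theorem \ref{thm3} in Section \ref{sec4}. The Appendix contains the linear estimates and an existence result for a stochastic Hamilton--Jacobi equation.

\subsection{Discussion on the method}

This subsection is heuristic. With a quadratic Hamiltonian, \eqref{mfg} behaves like the equation $\ddot q=\delta\dot q+\nabla V(q)$, where $q$ stands for $m$ and $V$ for $\F$. This reflects the symmetry exploited in \cite{CDB}. The energy $\frac12|\dot q|^2-V(q)$ increases at rate $\delta|\dot q|^2$, and, up to its sign, it is H\"ofer's functional. A model for the $N$-player game is
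\[
\di q=v\,\di t+\sqrt{2/N}\,\di B,\qquad \di v=(\delta v+\nabla V(q))\,\di t+\di M .
\]
The martingale $M$ describes the revision of expectations. It need not be small, because the players may coordinate on tiny fluctuations of the state. The proof has three ingredients.

First, we compare each player with a fictitious one, who pays $f(\cdot,\mu_t)$ but is ignored by everybody else. The value function $u$ of this player solves a stochastic Hamilton--Jacobi equation in the sense of Peng \cite{Peng}. Its martingale part is shared among $N$ independent noises, so the average player has little influence on it. This yields $\alpha^i\approx-Du(X^i)$, with a mean square error of order $1/N$ \emph{times the quadratic variation of $u$}. That few players can be pivotal is a classical idea \cite{FLP,AS}, and it also underlies \cite{Lac}. Backward equations in weak formulation were used for the convergence problem in \cite{PT}.

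Second, the energy is convex in $v$, so $M$ can only increase it on average. As the energy is bounded, the velocity is small most of the time. So is the quadratic variation of $u$, and this improves the error in the first step from $N^{-1/2}$ to $N^{-1}$.

Third, along an eigenvector of $\nabla^2V$ with eigenvalue $\lambda<0$, the linearized motion has characteristic equation $z^2-\delta z-\lambda=0$. \emph{Both} roots have positive real part. A bounded solution is then determined by the conditional expectation of the future error terms, in the position as well as in the velocity. This is the case of too many unstable roots in Blanchard and Kahn \cite{BK}. The errors have size $1/N$, whereas the position receives a noise of size $N^{-1/2}$. Hence such a direction can be present only during a fraction $N^{-1/2}$ of the time.

The conclusion resembles the avoidance of unstable points by stochastic algorithms \cite{Pem}. The difference is that here the drift is chosen by the players, and we know nothing about its dependence on the state. The argument for Theorem \ref{thm3}(i) follows the idea of Hofbauer and Sorger \cite{HS} for perfect foresight dynamics.

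\subsection{The assumption (S)}

By the maximum principle and elliptic regularity, $U[m]$ is bounded in every $H^k$, uniformly in $m$. Applying the same tools to the difference of two solutions, and using (H1), we get for every $k$
\begin{gather}
\|f(\cdot,m')-f(\cdot,m)\|_k+\|U[m']-U[m]\|_k+\|G[m']-G[m]\|_k\le C_k\|m'-m\|,\label{lip}\\
\Big\|f(\cdot,m')-f(\cdot,m)-\int f_m(\cdot,m,y)(m'-m)(\di y)\Big\|_k\le C_k\|m'-m\|^2.\label{taylor}
\end{gather}
Since $f$ derives from $F$, the kernel $f_m$ defines a symmetric bilinear form on densities of zero mass.

The first variation of $\F$ at $m=e^{-\hat u}$ is $f(\cdot,m)+\Delta\hat u-\frac12|D\hat u|^2-\delta\hat u$, up to a constant. Its second variation in the direction $m\psi$ is $Q_m(\psi)$. Hence $\cE$ is the set of critical points of $\F$, and local minimizers belong to $\cE_+$. A ground state exists, by the direct method applied to $\sqrt m$, elliptic regularity and the strong maximum principle. So $\cE_+\ne\emptyset$. The nonlocal part of $Q_m$ is compact, so (S) is equivalent to (S$_0$) together with nondegeneracy.

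We write $\cL_m\phi=m^{-1}\dv(mD\phi)$. This operator is symmetric in $L^2(m)$.

\begin{lem}\label{errb}
If $\bar m\in\cE$ is nondegenerate, there are $r_0,C>0$ such that $\|\nu-\bar m\|\le C\|\nu-G[\nu]\|$ for all $\nu\in\cP$ with $\|\nu-\bar m\|\le r_0$.
\end{lem}

\begin{proof}
Otherwise there are $\nu_j$ with $0<\eps_j=\|\nu_j-\bar m\|\to0$ and $\|\nu_j-G[\nu_j]\|=o(\eps_j)$. By \eqref{lip}, along a subsequence $(U[\nu_j]-U[\bar m])/\eps_j$ converges in every $H^k$ to some $v$. Then $(G[\nu_j]-\bar m)/\eps_j\to\bar m\psi$, where $\psi=-v+\int\bar mv$. Hence also $(\nu_j-\bar m)/\eps_j\to\bar m\psi$ in $H^{-s}$, and $\psi\neq0$. Passing to the limit in the equations for $U$ with \eqref{taylor} gives
\[
-\cL_{\bar m}v+\delta v=\int f_m(\cdot,\bar m,y)(\bar m\psi)(y)\,\di y.
\]
Testing with $\bar m\psi'$, where $\int\bar m\psi'=0$, shows that $\psi$ is in the kernel of $Q_{\bar m}$. This is a contradiction.
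\end{proof}

We need a principal eigenvalue at measures that are not stationary. For $\nu\in\cP$, put $\hat m=G[\nu]$ and
\[
\lambda(\nu)=\inf\Big\{\frac{Q_{\hat m}(\cL_{\hat m}\phi)}{\int\hat m|D\phi|^2}:\ \phi\text{ smooth and not constant}\Big\}.
\]
For $\bar m\in\cE$, condition (S$_0$) is equivalent to $\lambda(\bar m)\ge0$.

\begin{lem}\label{eig}
The function $\lambda$ is upper semicontinuous and bounded below on $\cP$. If $\lambda(\nu)<0$, there is a smooth $\phi$ with $\int\hat m|D\phi|^2=1$ such that $\psi=\cL_{\hat m}\phi$ satisfies
\begin{equation}\label{eigeq}
\cL_{\hat m}\psi-\delta\psi-q=\lambda(\nu)\phi+{\rm const},\qquad q(y):=\int f_m(x,\hat m,y)(\hat m\psi)(x)\,\di x .
\end{equation}
One can choose $\phi$ as a Borel function of $\nu$, bounded in every $H^k$ uniformly in $\nu$.
\end{lem}

\begin{proof}
The function $\lambda$ is an infimum of continuous functions. Normalize $\phi$ by $\int\hat m\phi=0$ and $\int\hat m|D\phi|^2=1$. Since $\hat m\psi=\dv(\hat mD\phi)$ and $f_m$ is smooth, the nonlocal term of $Q_{\hat m}(\psi)$ is uniformly bounded, and so is $q$ in every $H^k$. This gives the lower bound on $\lambda$.

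If $\lambda(\nu)<0$, then along a minimizing sequence $\psi$ is bounded in $H^1$ and $\phi$ in $H^3$, uniformly in $\nu$. So a minimizer exists. For $\psi'=\cL_{\hat m}\phi'$ we have $\int\hat mD\phi\cdot D\phi'=-\int\hat m\phi\psi'$. By the symmetry of $f_m$, the Euler--Lagrange equation is therefore \eqref{eigeq}. Elliptic regularity gives the uniform bounds. The pairs $(\nu,\phi)$, with $\lambda(\nu)<0$ and $\phi$ a normalized minimizer, form a Borel subset of $\cP\times H^3$ with compact sections. Such a set admits a Borel selection \cite[Theorem 18.18]{Kec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kur} from Theorems \ref{thm2} and \ref{thm3}]
We use \cite[Theorem 1.1(ii)]{Mun}; see also \cite{Hof} for the subcritical case. It states that for $\kappa\le\kappa_c$ the uniform density is the only stationary equilibrium, and that for $\kappa>\kappa_c$ there is exactly one other, up to rotations. The order parameter $r_\kappa$ of the latter is positive, since otherwise $f$ would be constant at that state.

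At the uniform density, in terms of the Fourier coefficients of $\psi$,
\[
Q(\psi)=(\kappa_c-\kappa)|\hat\psi_1|^2+\sum_{|k|\ge2}(k^2+\delta)|\hat\psi_k|^2 .
\]
If $\kappa<\kappa_c$, then (S) holds and Theorem \ref{thm3}(ii) applies. If $\kappa>\kappa_c$, then (S$_0$) fails, so $\cE_+$ contains only synchronized states, and \eqref{sel} applies. In both cases we use that the order parameter is Lipschitz for $\|\cdot\|$.
\end{proof}

\subsection{Final remarks and open questions}

\begin{rmk}[Invariant laws]
Let $T=\infty$, and suppose that the equilibrium strategies are functions of $X_t$ only. Then the law of $X_t$ converges in total variation to an invariant law $\pi^N$. Letting $|I|\to\infty$ in \eqref{sel} gives $\pi^N(\dist(\mu,\cE_+)\ge\eps)\le C_\eps N^{-1/2}$. So every limit point of the invariant laws of the empirical measure is supported on $\cE_+$.
\end{rmk}

\begin{rmk}[Exact equilibria are needed]
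In the Kuramoto game with $g^i=0$ and equally spaced initial positions, the profile $\alpha\equiv0$ is a Nash equilibrium up to an error $O(N^{-1/2})$ in the costs. It keeps $\mu_t$ near the uniform density at all times, also for $\kappa>\kappa_c$. Theorem \ref{thm2} therefore fails for approximate equilibria. The same example shows that (S$_0$) cannot be replaced by (S) in \eqref{sel}, since rotations make the synchronized states degenerate.
\end{rmk}

\begin{rmk}[Rates]
If all costs vanish, then $\alpha\equiv0$ is an equilibrium. For large $t$, the distance of $\mu_t$ from the uniform density is of exact order $N^{-1/2}$. So the terms $|I|/N$ in the first estimate of Theorem \ref{thm1}, $|I|/\sqrt N$ in \eqref{selrate} and $1/N$ in Theorem \ref{thm3}(ii) are optimal. We do not know whether the escape time $\sqrt N$ can be lowered to $\log N$.
\end{rmk}

\begin{rmk}[What is not covered]
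We use the quadratic Hamiltonian, the potential structure and $\delta>0$ in an essential way. Local couplings are covered only after regularization, with constants depending on it. When $\cE_+$ has several components, we do not determine how the time is shared among them.
\end{rmk}

\section{$L^2$ turnpike a priori estimates}\label{sec2}

It is enough to consider $T<\infty$. Indeed, take an equilibrium with infinite horizon, and let $g^i$ be the expected continuation cost of player $i$ at a finite time $T$, given the past. Clearly $g^i\ge-\|f^i\|_\infty/\delta$. Also $g^i\le\|f^i\|_\infty/\delta$ almost surely, since otherwise the player would gain by switching to the zero control after $T$ on the event where this fails. A deviation on $[0,T]$ changes the law by a positive density that depends only on the path up to $T$. Hence the restriction to $[0,T]$ is an equilibrium with terminal costs $g^i$, and these are bounded uniformly in $N$ and $T$.

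Fix an equilibrium $\alpha$. Let $\Pb$ be the law of $X$ on path space, $(\mathscr F_t)$ the augmented filtration of $X$, and $\E_t=\E[\,\cdot\,|\mathscr F_t]$. The law $\Pb$ is equivalent to the law for $\alpha=0$. So every $\Pb$-martingale is a stochastic integral with respect to $W=(W^1,\dots,W^N)$ \cite[Theorem III.5.24]{JS}.

Lemma \ref{ghost} provides an adapted solution of
\begin{equation}\label{shj}
\di u_t=\Big(-\Delta u_t+\frac12|Du_t|^2+\delta u_t-f(\cdot,\mu_t)\Big)\di t+\sqrt2\sum_{j=1}^NZ^j_t\cdot\di W^j_t,\qquad u_T=0,
\end{equation}
with $\|u_t\|_k\le C_k$ for all $k$. We then solve, path by path,
\begin{equation}\label{fp}
\partial_tm=\Delta m+\dv(mDu)=\dv\big(mD(u+\log m)\big).
\end{equation}
The initial datum $m_0$ is the uniform density, except in the proof of Theorem \ref{thm3}(i), where $m_0=\bar m$. By Lemma \ref{lin}, $m_t$ is bounded in every $H^k$ and bounded below by a positive constant. Set
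\begin{gather*}
\xi^i_t=\alpha^i_t+Du_t(X^i_t),\qquad \bar\xi_t=\Big(\frac1N\sum_i|\xi^i_t|^2\Big)^{1/2},\qquad \Sigma_t=\sum_j\|Z^j_t\|_s^2,\qquad \theta_t=u_t-U[m_t],\\
K_t=\int_{\T^n}m_t|D(u_t+\log m_t)|^2\di x,\qquad \cD_t=K_t+\|\theta_t\|_{s+2}^2+\|\mu_t-m_t\|^2 .
\end{gather*}
The process $\cD$ is bounded, and it measures how far the game is from rest:
\begin{equation}\label{rest}
\|\partial_tm_t\|^2\le CK_t,\qquad \|m_t-G[m_t]\|_1^2+\|\mu_t-G[\mu_t]\|^2\le C\cD_t .
\end{equation}
The first inequality follows from \eqref{fp}. For the second, the function $\ell=\log m_t-\log G[m_t]$ is bounded, and $D\ell=D(u_t+\log m_t)-D\theta_t$. Hence $\|D\ell\|_0^2\le C\cD_t$. The identity $\int G[m_t]e^\ell=1$ bounds the mean of $\ell$ by the $L^1$ norm of $\ell$ minus its mean. So Poincar\'e's inequality gives $\|\ell\|_1^2\le C\cD_t$. We conclude by writing $m_t-G[m_t]=G[m_t](e^\ell-1)$ and using \eqref{lip}.

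A \emph{weight of rate $\omega$} is a positive Lipschitz function $w$ on $[0,T]$ with $|w'|\le\omega w$. It satisfies $w(t)\le e^{\omega|t-r|}w(r)$. We write
\[
[Y]_w=\E\int_0^Tw(t)Y_t\,\di t .
\]
In the next three lemmas, $\omega_1>0$ is a sufficiently small constant depending only on the data. Constants do not depend on $w$. The first lemma is the only place where the Nash property is used for finite $T$.

\begin{lem}\label{nash}
For every weight of rate $\omega_1$,
\[
[\bar\xi^2]_w\le C\Big(w(T)+\frac{[\Sigma]_w}N+\frac{[1]_w}{N^2}\Big).
\]
\end{lem}

\begin{proof}
\textbf{Step 1: optimality.} Let $Y^i_t$ be the expected continuation cost of player $i$ given $\mathscr F_t$, discounted to time $t$. It is a bounded process. By martingale representation, there are square integrable $P^{ij}$ such that
\begin{equation}\label{bsde}
\di Y^i=\Big(\delta Y^i-\frac12|\alpha^i|^2-f^i(X)\Big)\di t+\sqrt2\sum_jP^{ij}\cdot\di W^j,\qquad Y^i_T=g^i .
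\end{equation}
Suppose that player $i$ replaces $\alpha^i$ by $\alpha^i+\beta$, with $\beta$ bounded. The law of $X$ becomes an equivalent measure $\Pb'$, with square integrable density. Under $\Pb'$, the process $\sqrt2W^i$ has drift $\beta$, and the other $W^j$ remain Brownian motions. By \eqref{bsde}, the cost of player $i$ changes by
\[
\E'\int_0^Te^{-\delta t}\Big(\beta\cdot(\alpha^i+P^{ii})+\frac12|\beta|^2\Big)\di t ,
\]
and this must be nonnegative. Take $\beta=-(\alpha^i+P^{ii})\mathbf 1_{\{|\alpha^i+P^{ii}|\le k\}}$. After modification on a $\di t\otimes\Pb$-null set, this is a strategy. The change in cost is $-\frac12\E'\int e^{-\delta t}|\beta|^2\di t$, so $\beta=0$. Since $k$ is arbitrary, $P^{ii}=-\alpha^i$ almost everywhere.

\textbf{Step 2: a uniform bound.} Clearly $Y^i\ge-C$. Under the measure $\Pb'$ associated with $\beta=-\alpha^i$, the drift of $Y^i$ is $\delta Y^i+\frac12|\alpha^i|^2-f^i$. Hence $Y^i\le\|g^i\|_\infty+\|f^i\|_\infty/\delta$. It follows that
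\[
R_t:=Y^i_t-u_t(X^i_t)\quad\text{satisfies}\quad|R_t|\le C .
\]

\textbf{Step 3: comparison.} The process $u$ is a continuous $H^s$-valued semimartingale. The map $x\mapsto\delta_x$ is $C^2$ with values in $H^{-s}$. So the product rule applies to $u_t(X^i_t)=\langle u_t,\delta_{X^i_t}\rangle$, and gives the It\^o--Wentzell formula. The Laplacians cancel, and the cross variation is $2\dv Z^i(X^i)\,\di t$. Therefore
\[
\di R=\Big(\delta R-\frac12|\xi^i|^2-b\Big)\di t+\sqrt2\sum_j\Gamma^j\cdot\di W^j,
\]
where
\[
b=f^i(X)-f(X^i,\mu)+2\dv Z^i(X^i),\qquad\Gamma^i=-\xi^i-Z^i(X^i).
\]
In particular $|b|\le C_0/N+C\|Z^i\|_s$. Let $\chi(r)=e^r-1-r$. Since $|\Gamma^i|^2\ge\frac12|\xi^i|^2-|Z^i(X^i)|^2$, the drift of $\chi(R)$ is at least
\[
(e^R-1)\Big(\delta R-\frac12|\xi^i|^2-b\Big)+e^R|\Gamma^i|^2\ \ge\ \frac12|\xi^i|^2+\delta R(e^R-1)-C|R||b|-C\|Z^i\|_s^2 .
\]
On the bounded range of $R$ we have $\delta R(e^R-1)\ge2c_1R^2$ for some $c_1>0$, and $0\le\chi(R)\le CR^2$. By Young's inequality, the drift is at least
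\[
\frac12|\xi^i|^2+c_1R^2-C\|Z^i\|_s^2-CN^{-2}.
\]
Now integrate $\di(w\chi(R))$ on $[0,T]$ and take expectations. For small $\omega_1$, the term $w'\chi(R)$ is absorbed by $c_1wR^2$. The boundary term at $0$ has a favorable sign. We obtain
\[
[|\xi^i|^2]_w\le C\big(w(T)+[\|Z^i\|_s^2]_w+[1]_w/N^2\big),
\]
and we average over $i$.
\end{proof}

\begin{lem}\label{back}
For every weight of rate $\omega_1$,
\[
\big[\|\theta\|_{s+2}^2+\Sigma\big]_w\le C\Big(w(T)+\big[K+\|\mu-m\|^2\big]_w\Big).
\]
\end{lem}

\begin{proof}
By \eqref{lip} and \eqref{rest}, $t\mapsto U[m_t]$ is Lipschitz in every $H^k$, with $\|\partial_tU[m_t]\|_k^2\le C_kK_t$. Subtracting the equation for $U[m_t]$ from \eqref{shj} gives
\[
\di\theta=(-\Delta\theta+b\cdot D\theta+\delta\theta-h)\,\di t+\sqrt2\sum_jZ^j\cdot\di W^j,
\]
with $b=\frac12D(u+U[m])$ and $h=f(\cdot,\mu)-f(\cdot,m)+\partial_tU[m]$. Thus $\|h\|_{s+2}^2\le C(K+\|\mu-m\|^2)$. Lemmas \ref{lin} and \ref{rep}, with the Cauchy--Schwarz inequality, yield
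\[
\E\|\theta_t\|_{s+2}^2\le Ce^{-\delta(T-t)}+C\int_t^Te^{-\delta(r-t)}\,\E\|h_r\|_{s+2}^2\,\di r .
\]
Multiplying by $w(t)$ and integrating gives the bound on $\theta$, provided $\omega_1\le\delta/2$. Next, It\^o's formula for $w\|\theta\|_s^2$ gives
\[
2[\Sigma]_w\le w(T)\,\E\|\theta_T\|_s^2+C\big[\|\theta\|_{s+2}^2+\|h\|_s^2\big]_w ,
\]
which proves the bound on $\Sigma$.
\end{proof}

Since $K$ and $\|\mu-m\|$ are bounded, the two lemmas together imply the rough estimate
\begin{equation}\label{rough}
[\bar\xi^2]_w\le C\big(w(T)+[1]_w/N\big).
\end{equation}

\begin{lem}\label{forw}
For all $t\in[0,T]$,
\[
\E\|\mu_t-m_t\|^2\le C\Big(e^{-\omega_1t}\|\mu_0-m_0\|^2+e^{-\omega_1(T-t)}+\frac1N\Big).
\]
\end{lem}

\begin{proof}
Let $\mathcal J_t=\frac1N\sum_i\xi^i_t\delta_{X^i_t}$, so that $\|\mathcal J_t\|_{1-s}\le C\bar\xi_t$. For smooth $\phi$, It\^o's formula gives
\begin{equation}\label{emp}
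\begin{gathered}
\di\langle\phi,\mu\rangle=\big(\langle\Delta\phi-Du\cdot D\phi,\mu\rangle+\langle D\phi,\mathcal J\rangle\big)\di t+\langle\phi,\di\mathcal N\rangle,\\
\langle\phi,\di\mathcal N\rangle=\frac{\sqrt2}N\sum_iD\phi(X^i)\cdot\di W^i .
\end{gathered}
\end{equation}
Set $\zeta_t=\int_0^te^{(t-r)\Delta}\di\mathcal N_r$. For $k\in\mathbb Z^n$, It\^o's isometry gives
\[
\E|\langle e^{\mathrm ik\cdot x},\zeta_t\rangle|^2=\frac2N\int_0^t|k|^2e^{-2|k|^2(t-r)}\di r\le\frac1N .
\]
Hence $\E\|\zeta_t\|_{1-s}^2\le C/N$. The remainder $\rho=\mu-m-\zeta$ solves, path by path,
\[
\partial_t\rho=\Delta\rho+\dv(\rho Du)+\dv(\zeta Du-\mathcal J).
\]
Let $\Pi$ be the propagator of Lemma \ref{lin} with drift $Du$. By duality,
\[
\langle\phi,\rho_t\rangle=\langle\Pi_{0,t}\phi,\mu_0-m_0\rangle+\int_0^t\langle D\Pi_{r,t}\phi,\mathcal J_r-\zeta_rDu_r\rangle\,\di r .
\]
Since $\mu_0-m_0$ has zero mass, the decay estimate in Lemma \ref{lin} implies
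\[
\|\rho_t\|\le Ce^{-ct}\|\mu_0-m_0\|+C\int_0^te^{-c(t-r)}\big(\bar\xi_r+\|\zeta_r\|_{1-s}\big)\di r .
\]
Take $\omega_1\le c$. We square, take expectations, and apply \eqref{rough} with $w(r)=e^{-\omega_1|r-t|}$.
\end{proof}

We now introduce the energy, which is the functional of \cite{Hof} evaluated along the random pair $(u,m)$:
\[
\Phi_t=\frac12K_t-\F(m_t)=\int_{\T^n}m_t\Big(\frac12|Du_t|^2-\Delta u_t-\delta\log m_t\Big)\di x-F(m_t).
\]
It satisfies $|\Phi_t|\le C$. For any constant $a$,
\begin{equation}\label{Iw}
\mathcal I_w:=\E\int_0^Tw\,\di\Phi=\E\Big[w(T)(\Phi_T+a)-w(0)(\Phi_0+a)-\int_0^Tw'(\Phi+a)\,\di t\Big].
\end{equation}

\begin{prop}\label{main}
Let $\omega_0=\omega_1/2$. For every weight of rate $\omega_0$,
\[
[\cD+\Sigma]_w\le C\Big(w(0)\|\mu_0-m_0\|^2+w(T)+\frac{[1]_w}N+\max\{\mathcal I_w,0\}\Big).
\]
\end{prop}

\begin{proof}
For smooth $\phi$, \eqref{fp} gives $\int m(Du\cdot D\phi-\Delta\phi)=-\langle\phi,\partial_tm\rangle$. As $m$ has finite variation, It\^o's formula yields
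\[
\di\Phi=\Big\langle\frac12|Du|^2-\Delta u-\delta\log m-f(\cdot,m),\partial_tm\Big\rangle\di t-\langle\di u,\partial_tm\rangle+\sum_j\int m|DZ^j|^2\di x\,\di t .
\]
We insert \eqref{shj}, and use $\langle u+\log m,\partial_tm\rangle=-K$. The drift of $\Phi$ is then
\[
\delta K+\langle f(\cdot,\mu)-f(\cdot,m),\partial_tm\rangle+\sum_j\int m|DZ^j|^2\di x\ \ge\ \frac\delta2K-C\|\mu-m\|^2,
\]
by \eqref{lip} and \eqref{rest}. The remaining term of $\di\Phi$ is a square integrable martingale. Hence
\[
\frac\delta2[K]_w\le\mathcal I_w+C[\|\mu-m\|^2]_w.
\]
Integrating Lemma \ref{forw} against $w$ gives
\[
[\|\mu-m\|^2]_w\le C\big(w(0)\|\mu_0-m_0\|^2+w(T)+[1]_w/N\big).
\]
Lemma \ref{back} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<\omega\le\omega_0$ and $w(t)=e^{-\omega\dist(t,I)}$. Then $w\le1$, $\int|w'|\le2$ and $[1]_w\le|I|+2/\omega$. Since $\Phi$ is bounded, $|\mathcal I_w|\le C$. Proposition \ref{main} gives
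\begin{equation}\label{window}
[\cD+\Sigma]_w\le C_\omega\Big(1+\frac{|I|}N\Big).
\end{equation}
The first assertion follows from \eqref{rest}. For the second, the continuous function $\|\nu-G[\nu]\|$ has a positive lower bound on the compact set $\{\dist(\nu,\cE)\ge\eps\}$.
\end{proof}

\section{Instability estimates and selection}\label{sec3}

The next proposition bounds the time spent at measures having an unstable direction. We linearize around a state frozen at time $t$. In this way no regularity of the eigenfunction with respect to the state is needed.

\begin{prop}\label{unst}
For every $\gamma>0$ there is $C_\gamma$ such that, for every interval $I\subset[0,T]$,
\[
\int_I\Pb\big(\lambda(\mu_t)\le-\gamma\big)\,\di t\le C_\gamma\Big(\sqrt N+\frac{|I|}{\sqrt N}\Big).
\]
\end{prop}

\begin{proof}
In this proof, constants may depend on $\gamma$. Fix $t\le T-1$, and let $A_t=\{\lambda(\mu_t)\le-\gamma\}\in\mathscr F_t$. Put
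\[
\hat m=G[\mu_t],\qquad \cL=\cL_{\hat m}=\Delta-DU[\mu_t]\cdot D,\qquad \lambda=\lambda(\mu_t).
\]
On $A_t$, let $\phi,\psi,q$ be given by Lemma \ref{eig} with $\nu=\mu_t$. All these objects are $\mathscr F_t$-measurable. For $r\in[t,T]$, define
\[
\rho_r=\mu_r-\hat m,\qquad v_r=u_r-U[\mu_t],\qquad \mathcal R_{t,r}=\|v_r\|_{s+1}^2+\|\rho_r\|^2+\bar\xi_r .
\]

\textbf{Step 1: reduction to a planar system.} We work on $A_t$. Let $\chi$ be $\phi$ or $\psi$. We have
\[
\Delta\chi-Du\cdot D\chi=\cL\chi-Dv\cdot D\chi,\qquad \langle\cL\chi,\hat m\rangle=0,\qquad -\int\hat m\,Dv\cdot D\chi=\int\hat m\,v\,\cL\chi .
\]
So \eqref{emp} becomes
\begin{equation}\label{linmu}
\di\langle\chi,\rho\rangle=\big(\langle\cL\chi,\rho+\hat mv\rangle-\langle Dv\cdot D\chi,\rho\rangle+\langle D\chi,\mathcal J\rangle\big)\di r+\langle\chi,\di\mathcal N\rangle .
\end{equation}
The second and third terms of the drift are bounded by $C\mathcal R_{t,r}$. From \eqref{shj} and the equation for $U[\mu_t]$,
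\[
\di v=\Big(-\cL v+\delta v+\frac12|Dv|^2+f(\cdot,\mu_t)-f(\cdot,\mu_r)\Big)\di r+\sqrt2\sum_jZ^j\cdot\di W^j .
\]
Let $c_t=\langle f(\cdot,\mu_t)-f(\cdot,\hat m),\hat m\psi\rangle$. Testing with $\hat m\psi$, and using \eqref{taylor} at $\hat m$ and the symmetry of $\cL$, we get
\begin{equation}\label{linv}
\di\langle\psi,\hat mv\rangle=\big(-\langle\cL\psi,\hat mv\rangle+\delta\langle\psi,\hat mv\rangle+c_t-\langle q,\rho\rangle+O(\mathcal R_{t,r})\big)\di r+\di(\text{martingale}).
\end{equation}
Now set
\[
\mathsf x_r=\langle\phi,\rho_r\rangle+\frac{c_t}\lambda,\qquad \mathsf y_r=\langle\psi,\rho_r+\hat mv_r\rangle .
\]
Both processes are bounded by $C$. When we add \eqref{linv} to \eqref{linmu} with $\chi=\psi$, the terms $\langle\cL\psi,\hat mv\rangle$ cancel. Up to $O(\mathcal R_{t,r})$, the drift of $\mathsf y$ is therefore
\[
\delta\mathsf y+\langle\cL\psi-\delta\psi-q,\rho\rangle+c_t=\delta\mathsf y+\lambda\mathsf x .
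\]
Here we used \eqref{eigeq} and the fact that $\rho$ has zero mass. Together with \eqref{linmu} for $\chi=\phi$, this gives
\begin{equation}\label{planar}
\begin{cases}
\di\mathsf x=(\mathsf y+E^1)\,\di r+\langle\phi,\di\mathcal N\rangle,\\
\di\mathsf y=(\lambda\mathsf x+\delta\mathsf y+E^2)\,\di r+\di M,
\end{cases}
\qquad|E^1_r|+|E^2_r|\le C\mathcal R_{t,r},
\end{equation}
where $M$ is a square integrable martingale.

\textbf{Step 2: both components are determined by the future.} The matrix
\[
\mathsf A=\begin{pmatrix}0&1\\\lambda&\delta\end{pmatrix}
\]
has trace $\delta>0$ and determinant $-\lambda\in[\gamma,C]$. So both eigenvalues have positive real part. By compactness, $|e^{-\tau\mathsf A}|\le Ce^{-\sigma\tau}$ for $\tau\ge0$, with $\sigma>0$ depending only on $\gamma$ and the data. Write $\mathsf z=(\mathsf x,\mathsf y)$ and $E=(E^1,E^2)$. On $A_t$, \eqref{planar} gives
\[
\mathsf z_r=\E_r\Big[e^{-(T-r)\mathsf A}\mathsf z_T-\int_r^Te^{-(\tau-r)\mathsf A}E_\tau\,\di\tau\Big].
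\]
Define
\[
\Lambda_t=e^{-\sigma(T-t)}+\E\int_t^Te^{-\sigma(r-t)}\mathcal R_{t,r}\,\di r .
\]
Then $\E[\mathbf 1_{A_t}|\mathsf z_r|]\le C\Lambda_t$ for every $r\in[t,t+1]$. Integrating the first equation of \eqref{planar} over $[t,t+1]$, we find
\begin{equation}\label{upper}
\E|\mathsf n|\le C\sqrt N\,\Lambda_t,\qquad\text{where}\quad \mathsf n:=\sqrt N\,\mathbf 1_{A_t}\int_t^{t+1}\langle\phi,\di\mathcal N_r\rangle .
\end{equation}

\textbf{Step 3: the noise is not small.} The stochastic integral $\mathsf n$ has quadratic variation $2V$, where
\[
V=\mathbf 1_{A_t}\int_t^{t+1}\langle|D\phi|^2,\mu_r\rangle\,\di r\le C .
\]
So $\E\mathsf n^2=2\E V$. By the Burkholder--Davis--Gundy inequality, $\E\mathsf n^4\le C\E V^2\le C\E V$. H\"older's inequality $\E\mathsf n^2\le(\E|\mathsf n|)^{2/3}(\E\mathsf n^4)^{1/3}$ then gives $\E V\le C\E|\mathsf n|$.

On the other hand $\langle|D\phi|^2,\hat m\rangle=1$. So, on $A_t$,
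\[
V\ge1-C\int_t^{t+1}\|\rho_r\|\,\di r\ge\frac12-C\int_t^{t+1}\|\rho_r\|^2\di r .
\]
Taking expectations and using \eqref{upper}, we arrive at
\begin{equation}\label{key}
\Pb(A_t)\le C\sqrt N\,\Lambda_t .
\end{equation}

\textbf{Step 4: integration in $t$.} Let $\omega=\min\{\omega_0,\sigma/2\}$. We may assume that $I\subset[0,T-1-\omega^{-1}\log N]$, since the part of $I$ that we discard has length at most $C\sqrt N$. The weight $w=e^{-\omega\dist(\cdot,I)}$ then satisfies $w(T)\le1/N$.

Write
\[
v_r=\theta_r+U[m_r]-U[\mu_t],\qquad \rho_r=(\mu_r-m_r)+(m_r-\mu_t)+(\mu_t-G[\mu_t]).
\]
By \eqref{rest}, $\|m_r-\mu_t\|\le\|m_t-\mu_t\|+C\int_t^rK_\tau^{1/2}\di\tau$. Using \eqref{lip} and \eqref{rest} once more,
\[
\mathcal R_{t,r}\le C\Big(\cD_t+\cD_r+(r-t)\int_t^r\cD_\tau\,\di\tau\Big)+\bar\xi_r .
\]
By Fubini's theorem,
\[
\Lambda_t\le e^{-\sigma(T-t)}+C\,\E\cD_t+C\,\E\int_t^Te^{-\sigma(r-t)/2}(\cD_r+\bar\xi_r)\,\di r ,
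\]
and therefore
\[
\int_I\Lambda_t\,\di t\le C\big(1+[\cD]_w+[\bar\xi]_w\big).
\]
By \eqref{window}, $[\cD+\Sigma]_w\le C(1+|I|/N)$. Inserting this bound on $\Sigma$ in Lemma \ref{nash} improves \eqref{rough} to
\[
[\bar\xi^2]_w\le\frac CN\Big(1+\frac{|I|}N\Big).
\]
Hence $[\bar\xi]_w\le([1]_w[\bar\xi^2]_w)^{1/2}\le C(1+|I|/N)$. We conclude that $\int_I\Lambda_t\,\di t\le C(1+|I|/N)$, and the proposition follows from \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Given $\eps>0$, there is $\gamma>0$ such that
\[
\dist(\nu,\cE_+)\ge\eps\quad\Longrightarrow\quad\|\nu-G[\nu]\|\ge\gamma\ \text{ or }\ \lambda(\nu)\le-\gamma .
\]
Indeed, otherwise compactness of $\cP$ and upper semicontinuity of $\lambda$ would give $\nu\in\cE$ with $\lambda(\nu)\ge0$ and $\dist(\nu,\cE_+)\ge\eps$, which is absurd. So \eqref{sel} follows from Theorem \ref{thm1} and Proposition \ref{unst}.

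Suppose now that all stationary equilibria are nondegenerate. By Lemma \ref{errb} and compactness, $\cE$ is finite and $\dist(\nu,\cE)\le C\|\nu-G[\nu]\|$ on $\cP$. Choose $\eps$ smaller than half the distance between any two points of $\cE$. Then
\[
\dist(\nu,\cE_+)\le C\|\nu-G[\nu]\|+C\,\mathbf 1_{\{\dist(\nu,\cE_+)\ge\eps\}} .
\]
By Theorem \ref{thm1} and the Cauchy--Schwarz inequality, the first term contributes at most
\[
C|I|^{1/2}(1+|I|/N)^{1/2}\le C(\sqrt N+|I|/\sqrt N).
\]
The second term is controlled by \eqref{sel}. This proves \eqref{selrate}.
\end{proof}

\section{Pointwise turnpike estimates}\label{sec4}

Both parts of Theorem \ref{thm3} come from Proposition \ref{main}, with $a=\F(\bar m)$ in \eqref{Iw} and a suitable weight. By Lemma \ref{forw}, it suffices to prove the bounds for $m_t$ in place of $\mu_t$. Below, $\omega\le\omega_0$.

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
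Take $m_0=\bar m$ and $w(r)=e^{-\omega\max\{r-t,0\}}$. Then $\Phi_0+a=K_0/2\ge0$. Since $\bar m$ is a ground state, $\Phi+a\le K/2$ at all times. As $0\le-w'\le\omega w$, \eqref{Iw} gives
\[
\mathcal I_w\le Cw(T)+\frac\omega2[K]_w.
\]
For small $\omega$, the last term is absorbed in Proposition \ref{main}. Hence
\[
\E\int_0^t\cD_r\,\di r\le C\Big(\|\mu_0-\bar m\|^2+e^{-\omega(T-t)}+\frac{1+t}N\Big).
\]
As long as $\|m_r-\bar m\|\le r_0$, Lemma \ref{errb} and \eqref{rest} give $\frac{\di}{\di r}\|m_r-\bar m\|^2\le C\cD_r$. Stopping at the first time when $\|m_r-\bar m\|=r_0$, we get
\[
\min\{\|m_t-\bar m\|^2,r_0^2\}\le C\int_0^t\cD_r\,\di r .
\]
Since $\cP$ is bounded, $\|m_t-\bar m\|^2\le C\int_0^t\cD_r\,\di r$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
By Lemma \ref{errb} and compactness, $\|\nu-\bar m\|\le C\|\nu-G[\nu]\|$ on all of $\cP$. With \eqref{lip} and \eqref{rest}, this yields
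\[
\|m_r-\bar m\|_1\le\|m_r-G[m_r]\|_1+C\|m_r-\bar m\|\le C\cD_r^{1/2}.
\]
The densities on the segment from $\bar m$ to $m_r$ are uniformly smooth and positive, and $\bar m$ is a critical point of $\F$. By Taylor's formula, $|\F(m_r)-a|\le C\|m_r-\bar m\|_1^2$. So $|\Phi+a|\le C\cD$.

With $w(r)=e^{-\omega|r-t|}$, \eqref{Iw} now gives $\mathcal I_w\le C(w(0)+w(T))+C\omega[\cD]_w$. For small $\omega$, Proposition \ref{main} implies
\[
[\cD]_w\le C\big(e^{-\omega t}+e^{-\omega(T-t)}+1/N\big).
\]
For $t\ge1$ we conclude by
\[
\|m_t-\bar m\|^2\le2\int_{t-1}^t\big(\|m_r-\bar m\|^2+\|\partial_rm_r\|^2\big)\di r\le C\int_{t-1}^t\cD_r\,\di r .
\]
For $t\le1$ the estimate is trivial.
\end{proof}

\section{Appendix}

We collect here some standard facts, with constants that are independent of the horizon. Let $b$ be a measurable vector field on $[0,T]\times\T^n$, with $\|b_t\|_{C^k}\le A_k$ for all $k$ and $t$. For $t\le r$, let $\Pi_{t,r}\phi$ be the value at time $t$ of the solution of
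\[
-\partial_tz-\Delta z+b\cdot Dz=0,\qquad z(r)=\phi .
\]

\begin{lem}\label{lin}
We have $\|\Pi_{t,r}\phi\|_\infty\le\|\phi\|_\infty$. For every integer $k>n/2$,
\[
\|\Pi_{t,r}\phi\|_k\le C_k\|\phi\|_k,\qquad\|D\Pi_{t,r}\phi\|_{k-1}\le C_ke^{-c(r-t)}\|\phi\|_k ,
\]
where $c>0$ and $C_k$ depend only on $n$, $k$ and the bounds on $b$. If $m_0$ is a smooth positive probability density, the solution of $\partial_tm=\Delta m+\dv(mb)$ is bounded in every $H^k$ and bounded away from zero. These bounds depend only on $m_0$ and the bounds on $b$.
\end{lem}

\begin{proof}
The first inequality is the maximum principle. By Aronson's two-sided Gaussian bounds \cite{Aro}, the kernel of $\Pi_{t,t+1}$ lies between two positive constants depending only on $n$ and $A_0$. Hence $\operatorname{osc}\Pi_{t,r}\phi\le Ce^{-c(r-t)}\|\phi\|_\infty$, and we may take $c<1/2$.

Let $\tilde z$ be $z$ minus its spatial mean. The energy estimate in $H^k$ and interpolation give
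\[
-\frac{\di}{\di t}\|\tilde z\|_k^2\le-\|\tilde z\|_k^2+C_k\|\tilde z\|_0^2 .
\]
Gronwall's lemma yields $\|\tilde z(t)\|_k\le C_ke^{-c(r-t)}\|\phi\|_k$, which proves both estimates on $\Pi$.

The upper and lower bounds on $m$ follow from the maximum principle for $t\le1$, and from the kernel bounds for $t\ge1$. The same energy estimate, forward in time, then bounds $\|m_t\|_k$.
\end{proof}

The next two lemmas are set on the filtered space of Section \ref{sec2}.

\begin{lem}\label{rep}
Let $b,h,\theta$ be progressively measurable and bounded in every $H^k$. Suppose that
\[
\di\theta=(-\Delta\theta+b\cdot D\theta+\delta\theta-h)\,\di t+\di M,
\]
where $M$ is a continuous square integrable martingale in every $H^k$. Then
\[
\theta_t=\E_t\Big[e^{-\delta(T-t)}\Pi_{t,T}\theta_T+\int_t^Te^{-\delta(r-t)}\Pi_{t,r}h_r\,\di r\Big].
\]
\end{lem}

\begin{proof}
Let $\nu$ be smooth and deterministic. For $r\ge t$, the process $\nu_r=\Pi_{t,r}^*\nu$ solves $\partial_r\nu=\Delta\nu+\dv(\nu b)$. It is adapted, bounded, and has finite variation. So the drift of $e^{-\delta r}\langle\theta_r,\nu_r\rangle$ is $-e^{-\delta r}\langle h_r,\nu_r\rangle$. Integrating on $[t,T]$ and conditioning gives the formula tested against $\nu$.
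\end{proof}

\begin{lem}\label{ghost}
Equation \eqref{shj} has an adapted solution $u$, continuous in every $H^k$, such that $\E\int_0^T\sum_j\|Z^j_t\|_k^2\,\di t<\infty$ and $\|u_t\|_k\le C_k$ for all $k$. The constants $C_k$ depend only on $n,k,\delta,f$.
\end{lem}

\begin{proof}
Let $H\in C_c^\infty(\R^n)$ coincide with $|p|^2/2$ on the cube $\{\max_l|p_l|\le\|D_xf\|_\infty/\delta\}$. Consider the equation
\[
u_t=\E_t\int_t^Te^{(r-t)(\Delta-\delta)}\big(f(\cdot,\mu_r)-H(Du_r)\big)\di r .
\]
The function $H$ is Lipschitz, and $\|e^{\tau\Delta}\phi\|_1\le C(1+\tau^{-1/2})\|\phi\|_0$. So, for large $\beta$, the right-hand side is a contraction on bounded progressively measurable $H^1$-valued processes, with the norm $\operatorname{ess\,sup}e^{\beta t}\|u_t\|_1$. Let $u$ be the fixed point.

For $a\ge0$, the heat semigroup maps $C^a$ to $C^{a+3/2}$ with norm at most $C_a(1+\tau^{-3/4})$. This is integrable against $e^{-\delta\tau}$ on $(0,\infty)$. Conditional expectations preserve deterministic bounds on these norms. Since $H$ is bounded, $u$ is bounded in $C^{3/2}$. If $u$ is bounded in $C^{a+1}$, then $H(Du)$ is bounded in $C^a$, and so $u$ is bounded in $C^{a+3/2}$. By iteration, $u$ is bounded in every $C^k$, independently of $T$ and $N$.

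Taking Fourier coefficients in the fixed point equation shows that
\[
M_t=u_t-u_0-\int_0^t\big(-\Delta u+H(Du)+\delta u-f(\cdot,\mu)\big)\di r
\]
is a martingale. It is bounded in every $H^k$ on $[0,T]$. Representing each Fourier coefficient as a stochastic integral gives the processes $Z^j$ and the continuity of $u$.

Finally, $\theta=\partial_lu$ satisfies the assumptions of Lemma \ref{rep}, with $b=DH(Du)$, $h=\partial_lf(\cdot,\mu)$ and $\theta_T=0$. Since $\Pi$ is a contraction in $L^\infty$, we get $|\partial_lu|\le\|D_xf\|_\infty/\delta$. Therefore $H(Du)=|Du|^2/2$, and $u$ solves \eqref{shj}.
\end{proof}

\end{document}
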